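\documentclass[oneside,10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\DeclareMathOperator{\dist}{dist}

\title{Transmission conditions obtained from an explicit sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact $C^1$ hypersurface in a bounded open set $\Omega\subset\R^n$. Dal Maso, Franzina, and Zucco proved that every measure $\mu$ on $M$ which does not charge sets of $p$-capacity zero describes the limit transmission condition of a sequence of Neumann problems in $\Omega\setminus K_j$, for suitable compact sets $K_j$ collapsing onto $M$. We give a short direct proof. The set $K_j$ is a thin wall crossed by straight channels, whose conductances are the values of local minimum problems involving $\mu$. One construction covers all measures, $\sigma$-finite or not, and all exponents $1<p<\infty$, whereas the original theorem assumes $p\le n$.
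\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Thick Neumann sieve, capacitary measures, $\Gamma$-convergence.

\section{Introduction}

The subject of this note is an inverse question about the Neumann problems
\[
-\Delta u_j+u_j=h\quad\text{in }\Omega\setminus K_j\,,\qquad
\partial_\nu u_j=0\quad\text{on }\partial(\Omega\setminus K_j)\,,
\]
posed in a bounded open set $\Omega\subset\R^n$, $n\ge2$, from which compact sets $K_j$ have been removed. These sets collapse onto a compact $C^1$ hypersurface with boundary $M\subset\Omega$, in the sense that
\begin{equation}\label{collapse}
\lim_{j\to\infty}\,\max_{x\in K_j}\dist(x,M)=0\,,
\end{equation}
and are otherwise arbitrary. In the limit they leave behind a transmission condition across $M$, and one asks which conditions can be produced in this way.

The question is best stated for the minimisers of
\begin{equation}\label{pbj}
\int_{\Omega\setminus K_j}f(\nabla u)\,dx+\int_{\Omega\setminus K_j}g(x,u)\,dx\,,
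\end{equation}
where $f$ is convex and $p$-homogeneous and $g$ has growth of order $q$ (see Section~\ref{sec:ass}). For $1<p\le n$, it follows from the work of Cortesani~\cite{Cor} (see \cite[Section~3]{DFZ}) that, along a subsequence, the limit problem is the minimisation of
\begin{equation}\label{pblim}
\int_{\Omega\setminus M}f(\nabla u)\,dx+\int_M[u]^p\,d\mu+\int_\Omega g(x,u)\,dx\,.
\end{equation}
Here $[u]$ is the absolute value of the jump of $u$, and $\mu$ is a capacitary measure on $M$, that is, a Borel measure with values in $[0,\infty]$ which does not charge sets of $p$-capacity zero.

The classical example is the \emph{Neumann sieve}, a periodically perforated hyperplane, for which $\mu$ is a multiple of the surface measure; see \cite{SP,D,M,P} and, for nonlinear energies, \cite{An}. Walls of small positive thickness crossed by periodic channels were studied by Del Vecchio~\cite{DV}. For the Laplacian, Khrabustovskyi~\cite{Kh} treated non-periodic channels, under the hypothesis that a discrete energy built from their conductances approximates a jump integral with a $C^1$ density.

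\medskip
The density theorem of Dal Maso, Franzina, and Zucco \cite[Theorem~4.9]{DFZ} states that, for $1<p\le n$, \emph{every} capacitary measure on $M$ occurs in \eqref{pblim} for some sequence $(K_j)$ satisfying \eqref{collapse}. Their proof, the only one we know of, starts from the periodic homogenisation theorem of~\cite{An} and enlarges the class of attainable measures by successive closure arguments. It reaches general measures on a hyperplane through density in $W^{-1,p'}$ and the integral representation theorem of~\cite{DM1}. It then passes to curved hypersurfaces by means of almost isometric charts and of the compactness theorem of~\cite{Cor}.

We prove the same theorem, for all $1<p<\infty$, without any of these ingredients (see Theorem~\ref{main}). The sets $K_j$ are defined directly from $\mu$, and the two $\Gamma$-convergence inequalities are checked by hand, using only textbook properties of Sobolev functions. We take advantage of the fact that \eqref{collapse} allows walls of positive thickness. This is why the restriction $p\le n$, which enters \cite{DFZ} through the flat sieve, disappears. We make no claim about sieves contained in $M$, which the theorem does not require.

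\medskip
The construction is as follows (see Section~\ref{sec:sieve}). Cover $M$ by cells $V_i$ of size $r$, with a subordinate partition of unity $(\varphi_i)$. For a fixed $\kappa>0$, let $c_i$ be the least value of
\begin{equation}\label{cellintro}
\kappa\int_{V_i}f(\nabla v)\,dx+\int_{V_i\cap M}\varphi_i\,[v]^p\,d\mu
\end{equation}
among the functions $v$ with mean value $0$ on one side of $M$ and $1$ on the other. Seal $M$ with a wall, and in each cell drill straight channels of total conductance $c_i$.

The gradient term in \eqref{cellintro} is what makes a preliminary regularisation of $\mu$ unnecessary (see Section~\ref{sec:approx}). It keeps $c_i$ finite for every $\mu$. It costs nothing in the upper bound, where \eqref{cellintro} is tested with a fixed function, because the total volume of the cells tends to zero. In the lower bound, it allows us to glue the minimisers of \eqref{cellintro} into functions with gradients bounded in $L^p$, whose jump energy is at most the energy spent in the channels. Lower semicontinuity for the \emph{fixed} measure $\mu$ then concludes the proof.

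Besides the thick sieve of \cite{DV,Kh}, the argument has the following precedents. For Dirichlet problems and Radon measures, Dal Maso and Malusa~\cite{DMM} replaced an indirect density proof by an explicit cell-by-cell construction, and Biroli and Tchou~\cite{BT} used coverings instead of tilings for this purpose. The numbers $c_i$ are variants of the $\mu$-capacities studied in \cite{DM2} and of the local minima used in \cite[Section~5]{DFZ} to recover $\mu$ from $(K_j)$; we prescribe mean values instead of boundary values. Making a function constant near the perforations is a familiar device, see~\cite{AB}.

\section{Technical tools}

\subsection{Assumptions}\label{sec:ass}
Our setting is that of \cite{DFZ}, except that any exponent $1<p<\infty$ is allowed. The set $\Omega\subset\R^n$, $n\ge2$, is open and bounded. The sets $M$ and $\Sigma$ are compact $C^1$ hypersurfaces with boundary, not necessarily orientable, such that $M\subset\Sigma\setminus\partial\Sigma$ and $\Sigma\subset\Omega$. The function $f\colon\R^n\to[0,\infty)$ is convex, even, positively $p$-homogeneous, and
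\[
\lambda|\xi|^p\le f(\xi)\le\Lambda|\xi|^p\qquad\text{for all }\xi\in\R^n,
\]
with $0<\lambda\le\Lambda<\infty$. In particular, $f^{1/p}$ is a norm. The function $g\colon\Omega\times\R\to[0,\infty)$, needed only in Section~\ref{sec:min}, is a Carath\'eodory function with
\begin{equation}\label{growth}
\alpha|s|^q-\omega(x)\le g(x,s)\le\beta|s|^q+\omega(x)\,,
\end{equation}
where $1\le q<\infty$, $\alpha,\beta>0$, and $\omega\in L^1(\Omega)$.

For an open set $A\subset\Omega$, we write $L^0(A)$ for the measurable functions with convergence in measure, and $L^{1,p}(A)$ for the functions $u\in L^1_{\rm loc}(A)$ with $\nabla u\in L^p(A;\R^n)$. If $A$ is Lipschitz, then $L^{1,p}(A)=W^{1,p}(A)$, see~\cite{Ma}. The letter $C$ denotes constants that depend only on $n,p,\lambda,\Lambda$.

\subsection{Jumps and capacitary measures}
The $p$-capacity of $S\subset\Omega$ is the infimum of $\int_\Omega|\nabla z|^p\,dx$ over all $z\in W^{1,p}_0(\Omega)$ with $z\ge1$ a.e.\ in a neighbourhood of $S$. We write q.e.\ for ``outside a set of $p$-capacity zero''. Two classical facts will be used (see \cite[Chapter~4]{HKM} and \cite[Chapter~3]{Z}; for $p>n$ they follow from Morrey's embedding).
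\begin{itemize}
\item[(F1)] Every $z\in W^{1,p}(\R^n)$ has a Lebesgue point, with value $\tilde z(x)$, at q.e.\ $x\in\Omega$.
\item[(F2)] If $z_k\to z$ strongly in $W^{1,p}(\R^n)$, then $\tilde z_k\to\tilde z$ q.e.\ in $\Omega$ along a subsequence.
\end{itemize}

Let $A\subset\Omega$ be open and let $u\in L^{1,p}(A\setminus\Sigma)$. Each point of $A\cap M$ lies in an open cylinder $A_0\subset A$ which $\Sigma$ cuts into two Lipschitz domains $A_0^\pm$. Extend the restrictions of $u$ to $A_0^\pm$, by bounded linear operators, to functions $z^\pm\in W^{1,p}(\R^n)$, and set
\[
u^\pm:=\tilde z^\pm,\qquad [u]:=|u^+-u^-|\qquad\text{q.e.\ on }A_0\cap M\,.
\]
By (F1), $u^\pm$ are the one-sided Lebesgue values of $u$. Hence $[u]$ is well defined q.e.\ on $A\cap M$, and it is the jump considered in \cite{DFZ}.

Let $\mathcal M_p(\Omega;M)$ be the class of Borel measures on $\Omega$, with values in $[0,\infty]$, that vanish on $\Omega\setminus M$ and on Borel sets of $p$-capacity zero. For $\mu$ in this class and for $K$ compact, we define on $L^0(\Omega)$
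\[
\F_K(u):=\int_{\Omega\setminus K}f(\nabla u)\,dx\,,\qquad
\F^\mu(u):=\int_{\Omega\setminus M}f(\nabla u)\,dx+\int_M[u]^p\,d\mu\,,
\]
with the value $\infty$ unless $u\in L^{1,p}(\Omega\setminus K)$, respectively $u\in L^{1,p}(\Omega\setminus M)$.

\begin{dfn}
A measure $\mu\in\mathcal M_p(\Omega;M)$ belongs to $\mathcal L_p(\Omega;M)$ if there are compact sets $K_j$ satisfying \eqref{collapse} such that $\F_{K_j}$ $\Gamma$-converges to $\F^\mu$ in $L^0(\Omega)$. This means that, for every $u\in L^0(\Omega)$, we have $\F^\mu(u)\le\liminf_j\F_{K_j}(u_j)$ for all sequences $u_j\to u$ in $L^0(\Omega)$, and $\F^\mu(u)\ge\limsup_j\F_{K_j}(u_j)$ for at least one of them.
\end{dfn}

We shall need the following standard semicontinuity properties.

\begin{lm}\label{lm:lsc}
Let $A\subset\Omega$ be open, let $\mu\in\mathcal M_p(\Omega;M)$, and let $u_k\to u$ in $L^0(A)$.
\begin{itemize}
\item[(a)] If $u_k\in L^{1,p}(A)$, with gradients bounded in $L^p$, then $u\in L^{1,p}(A)$ and
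\[
\int_Af(\nabla u)\,dx\le\liminf_{k\to\infty}\int_Af(\nabla u_k)\,dx\,.
\]
\item[(b)] If $u_k\in L^{1,p}(A\setminus\Sigma)$, with gradients bounded in $L^p$, then $u\in L^{1,p}(A\setminus\Sigma)$ and
\[
\int_{A\cap M}[u]^p\,d\mu\le\liminf_{k\to\infty}\int_{A\cap M}[u_k]^p\,d\mu\,.
\]
\end{itemize}
\end{lm}

\begin{proof}
(a) Let $D\subset A$ be a connected Lipschitz open set. By Poincar\'e's inequality, $u_k-\fint_Du_k$ is bounded in $W^{1,p}(D)$. The means are then bounded, because $(u_k)$ converges in measure. So $u_k\rightharpoonup u$ in $W^{1,p}(D)$. Covering $A$ by balls, we get $u\in L^{1,p}(A)$ and $\nabla u_k\rightharpoonup\nabla u$ in $L^p(A;\R^n)$. The inequality follows from the convexity of $f$.

(b) By (a), $u\in L^{1,p}(A\setminus\Sigma)$. Split $A\cap M$ into countably many disjoint Borel sets $S$, each contained in a cylinder $A_0$ as above. The functional $v\mapsto\int_S[v]^p\,d\mu$ is convex on $W^{1,p}(A_0\setminus\Sigma)$, and it is strongly lower semicontinuous by (F2) and Fatou's lemma. Hence it is weakly lower semicontinuous. Since $u_k\rightharpoonup u$ in $W^{1,p}(A_0^\pm)$ by the proof of (a), the inequality holds on each $S$, and it remains to sum.
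\end{proof}

\subsection{Mean values on stripes}
We write points of $\R^n$ as $(y,t)\in\R^{n-1}\times\R$, and we set $Q':=(-1,1)^{n-1}$ and $Q_s:=(-s,s)^n$. The next lemma provides the cross-sections of the channels. What matters is that the estimate does not deteriorate as $\theta\to0$.

\begin{lm}\label{lm:stripes}
For every $\theta\in(0,1]$ there is a finite union of disjoint open boxes $E\subset Q'$, with $|E|=\theta|Q'|$, such that the trace of every $v\in W^{1,p}(Q'\times(1,2))$ satisfies
\[
\Big|\fint_Ev(y,1)\,dy-\fint_{Q'}v(y,1)\,dy\Big|\le\|\nabla v\|_{L^p(Q'\times(1,2))}\,.
\]
\end{lm}

\begin{proof}
For $k\ge1$ the set $E^k:=\{y\in Q':ky_1\in\mathbb Z+(0,\theta)\}$ has measure $\theta|Q'|$, and the functions $h_k:=1_{E^k}/|E^k|-1/|Q'|$ tend to zero weakly in $L^{p'}(Q')$. It suffices to consider functions $v$ with zero mean and $\|\nabla v\|_{L^p}=1$. Their traces form a relatively compact subset of $L^p(Q')$, since the trace operator is compact. Therefore $\int_{Q'}h_k(y)v(y,1)\,dy\to0$ uniformly in such $v$, and we can take $E=E^k$ with $k$ large.
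\end{proof}

\section{Construction of the sieve}\label{sec:sieve}

In this section we fix $\mu\in\mathcal M_p(\Omega;M)$ and define a compact set $K_r$ for every small $r>0$. All objects with an index $i$ depend on $r$ as well.

\subsection{The cells}
Set $\tau:=(\Lambda/\lambda)^{1/p}$, $b:=(1+\tau)\sqrt n$, and $R:=6b^2$. Let $\{x_i\}$ be a maximal family of points of $M$ with mutual distances at least $5br$, and let $\nu_i$ be either of the unit normals to $\Sigma$ at $x_i$. The Hahn--Banach theorem for the norm $f^{1/p}$ gives vectors $e_i$ such that
\begin{equation}\label{dual}
e_i\cdot\nu_i=1\,,\qquad f(\nu_i)\,|e_i\cdot\xi|^p\le f(\xi)\quad\text{for all }\xi\in\R^n.
\end{equation}
Taking $\xi=e_i$ we see that $|e_i|\le\tau$. The channels near $x_i$ will be parallel to $e_i$; if $f(\xi)=|\xi|^p$, then $e_i=\nu_i$.

Choose a linear isometry $O_i\colon\R^{n-1}\to\nu_i^\perp$ and define
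\[
T_i(y,t):=x_i+r(O_iy+te_i)\,,\qquad
P_i:=T_i(\overline{Q_1})\ \subset\ U_i:=T_i(Q_2)\ \subset\ V_i:=T_i(Q_R)\,.
\]
The map $(y,t)\mapsto O_iy+te_i$ is a shear followed by an isometry. Both it and its inverse have norm at most $1+\tau$, so that
\[
B(x_i,sr/b)\subset T_i(Q_s)\subset B(x_i,sbr)\qquad\text{for all }s>0\,.
\]
It follows that the sets $U_i$ are pairwise disjoint, and that no point lies in more than $C$ of the sets $V_i$. Moreover,
\begin{equation}\label{layer}
N_r:=\bigcup_iV_i\subset\{x:\dist(x,M)<Rbr\}\,,\qquad\text{hence}\quad\lim_{r\to0}|N_r|=0\,.
\end{equation}

By maximality the balls $B(x_i,5br)$ cover $M$, and $B(x_i,6br)\subset V_i$. Take $\psi_i\in C^\infty_c(V_i;[0,1])$ with $\psi_i=1$ on $B(x_i,5br)$ and $|\nabla\psi_i|\le C/r$. Then the functions $\varphi_i:=\psi_i\prod_{k<i}(1-\psi_k)$ satisfy
\begin{equation}\label{pou}
\varphi_i\in C^\infty_c(V_i;[0,1])\,,\qquad|\nabla\varphi_i|\le C/r\,,\qquad\sum_i\varphi_i=1\ \text{ on }M\,.
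\end{equation}

The map $T_i^{-1}$ magnifies by $1/r$, with bounded distortion, and sends the tangent plane to $\Sigma$ at $x_i$ onto $\{t=0\}$. Since $\Sigma$ is $C^1$ and $M$ is a compact subset of $\Sigma\setminus\partial\Sigma$, for all small $r$ we have $\overline{N_r}\subset\Omega$, and each $T_i^{-1}(\Sigma)\cap Q_R$ is the graph $\{t=\phi_i(y)\}$ of a $C^1$ function on $(-R,R)^{n-1}$ with
\begin{equation}\label{graph}
|\phi_i|\le\tfrac12\,,\qquad|\nabla\phi_i|\le1\,.
\end{equation}
Only such $r$ are considered from now on. Let $V_i^\pm$ be the two parts of $V_i$ where $\pm(t-\phi_i(y))>0$, and let $Y_i^\pm:=(U_i\cap V_i^\pm)\setminus P_i$. For $u\in L^{1,p}(Y_i^\pm)$ we denote the mean values on the top and bottom faces of $P_i$ by
\[
m_i^\pm(u):=\fint_{Q'}u(T_i(y,\pm1))\,dy\,,
\]
the traces being taken from outside $P_i$.

\begin{lm}\label{lm:poinc}
If $D=V_i^\pm$ or $D=Y_i^\pm$, then every $u\in L^{1,p}(D)$ satisfies
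\begin{equation}\label{poinc}
\int_D|u-m_i^\pm(u)|^p\,dx\le Cr^p\int_D|\nabla u|^p\,dx\,.
\end{equation}
\end{lm}

\begin{proof}
By \eqref{graph}, the map $\Phi_i(y,t):=\big(y,\,t+\phi_i(y)\max\{1-|t|,0\}\big)$ is bi-Lipschitz from $Q_R$ onto itself, with absolute constants, and it is the identity for $|t|\ge1$. The sets $V_i^\pm$ and $Y_i^\pm$ are the images under $T_i\circ\Phi_i$ of the fixed connected Lipschitz sets $Q_R\cap\{\pm t>0\}$ and $(Q_2\setminus\overline{Q_1})\cap\{\pm t>0\}$. On these sets Poincar\'e's inequality holds with the mean value on $Q'\times\{\pm1\}$. A change of variables gives \eqref{poinc}.
\end{proof}

\subsection{Local minimum problems}
For $v\in W^{1,p}(V_i\setminus\Sigma)$ let
\[
J_i(v):=R^{-n}\int_{V_i\setminus\Sigma}f(\nabla v)\,dx+\int_{V_i\cap M}\varphi_i\,[v]^p\,d\mu\,,
\]
and define
\begin{equation}\label{cell}
c_i:=\min\big\{J_i(v):\ m_i^-(v)=0\,,\ m_i^+(v)=1\big\}\,.
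\end{equation}
The affine function $\ell_i$ given by $\ell_i(T_i(y,t))=(1+t)/2$ is admissible. It has no jump, and its gradient is $\nu_i/(2r)$. Since $R^{-n}|V_i|=|P_i|$, we obtain
\begin{equation}\label{gamma}
0\le c_i\le\gamma_i:=|P_i|\,f(\nu_i)\,(2r)^{-p}.
\end{equation}
Minimising sequences are bounded in $W^{1,p}(V_i\setminus\Sigma)$ by \eqref{poinc}, and the constraints are weakly closed. Hence Rellich's theorem and Lemma~\ref{lm:lsc}, applied with the measure $\varphi_i\mu$, show that \eqref{cell} has a minimiser $v_i$. Since $J_i(sv+s')=|s|^pJ_i(v)$ for $s,s'\in\R$, we also have
\begin{equation}\label{test}
c_i\,|m_i^+(u)-m_i^-(u)|^p\le J_i(u)\qquad\text{for all }u\in W^{1,p}(V_i\setminus\Sigma)\,.
\end{equation}

\subsection{The wall and the channels}
Let $\theta_i:=c_i/\gamma_i\in[0,1]$. Let $E_i$ be the set given by Lemma~\ref{lm:stripes} for $\theta=\theta_i$, with $E_i:=\emptyset$ if $\theta_i=0$. We set $\Sigma_r:=\Sigma\cap\overline{N_r}$, which contains $M$, and define the wall $H_r$, the channels $Z_i$, and the sieve $K_r$ by
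\begin{equation}\label{sieve}
H_r:=\Sigma_r\cup\bigcup_iP_i\,,\qquad Z_i:=T_i\big(E_i\times(-2,2)\big)\,,\qquad K_r:=H_r\setminus\bigcup_iZ_i\,.
\end{equation}
The sets $Z_i$ are open, so $K_r$ is a compact subset of $\overline{N_r}$. By \eqref{graph},
\[
Z_i\cap H_r=P_i\setminus K_r=T_i\big(E_i\times[-1,1]\big)\,.
\]
This set has volume $\theta_i|P_i|$, and therefore
\begin{equation}\label{conductance}
\int_{P_i\setminus K_r}f(\nabla\ell_i)\,dx=|P_i\setminus K_r|\,f(\nu_i)\,(2r)^{-p}=c_i\,.
\end{equation}

The mean values at the two mouths of the channels are denoted by
\[
a_i^\pm(u):=\fint_{E_i}u(T_i(y,\pm1))\,dy\,,
\]
with $a_i^\pm(u):=m_i^\pm(u)$ if $E_i=\emptyset$. For given mean values at the mouths, affine functions are optimal in the channels.

\begin{lm}\label{lm:channel}
Every $u\in L^{1,p}(\Omega\setminus K_r)$ satisfies
\[
c_i\,|a_i^+(u)-a_i^-(u)|^p\le\int_{P_i\setminus K_r}f(\nabla u)\,dx\,.
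\]
\end{lm}

\begin{proof}
We may assume $c_i>0$. Integrating $\partial_t(u\circ T_i)=r\,(e_i\cdot\nabla u)\circ T_i$ over $E_i\times(-1,1)$ gives
\[
a_i^+(u)-a_i^-(u)=2r\fint_{P_i\setminus K_r}e_i\cdot\nabla u\,dx\,.
\]
By \eqref{conductance} and Jensen's inequality, $c_i|a_i^+(u)-a_i^-(u)|^p\le f(\nu_i)\int_{P_i\setminus K_r}|e_i\cdot\nabla u|^p\,dx$. We conclude by \eqref{dual}.
\end{proof}

The last lemma of this section makes a function constant on the two halves of each $P_i$. It serves for both $\Gamma$-convergence inequalities.

\begin{lm}\label{lm:fill}
Let $u\in L^{1,p}(\Omega\setminus H_r)$, and let $s_i^\pm$ stand either for $m_i^\pm(u)$ or for $a_i^\pm(u)$. Then there is $\hat u\in L^{1,p}(\Omega\setminus\Sigma_r)$, with $\|\hat u\|_\infty\le\|u\|_\infty$, such that $\hat u=u$ outside $\bigcup_iU_i$ and, for every $i$,
\[
\hat u=s_i^\pm\ \text{ in }V_i^\pm\text{ near }P_i\,,\qquad
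\int_{U_i\setminus\Sigma}|\nabla\hat u|^p\,dx\le C\int_{U_i\setminus H_r}|\nabla u|^p\,dx\,.
\]
\end{lm}

\begin{proof}
Lemma~\ref{lm:stripes}, applied to $v(y,t)=u(T_i(y,\pm t))$, gives
\[
r^n\,|a_i^\pm(u)-m_i^\pm(u)|^p\le Cr^p\int_{Y_i^\pm}|\nabla u|^p\,dx\,.
\]
Together with \eqref{poinc}, this shows that for either choice of $s_i^\pm$
\begin{equation}\label{poinc2}
\int_{Y_i^\pm}|u-s_i^\pm|^p\,dx\le Cr^p\int_{Y_i^\pm}|\nabla u|^p\,dx\,.
\end{equation}
Take $\zeta_i\in C_c^\infty(U_i;[0,1])$, equal to $1$ in a neighbourhood of $P_i$, with $|\nabla\zeta_i|\le C/r$. Set
\[
\hat u:=s_i^\pm+(1-\zeta_i)(u-s_i^\pm)\quad\text{in }U_i\cap V_i^\pm,\qquad \hat u:=u\quad\text{outside }\bigcup_iU_i\,.
\]
Since $\Sigma\cap U_i\subset\Sigma_r$, this function is locally of class $W^{1,p}$ in $\Omega\setminus\Sigma_r$. The gradient estimate follows from \eqref{poinc2}, because $U_i\setminus H_r=Y_i^+\cup Y_i^-$. The other properties are clear from the formula.
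\end{proof}

\section{Approximation of capacitary measures}\label{sec:approx}

We now show that the sets \eqref{sieve} produce the measure $\mu$ in the limit. To this end we turn a competitor for $\F^\mu$ into one for $\F_{K_r}$, and conversely, changing it only in the layer $N_r$.

\subsection{Energy estimates}
In the first direction we interpolate linearly along the channels.

\begin{prop}\label{prop:up}
For every $u\in L^{1,p}(\Omega\setminus M)$ there is $u_r\in L^0(\Omega)$, with $u_r=u$ outside $N_r$ and $\|u_r\|_\infty\le\|u\|_\infty$, such that
\[
\F_{K_r}(u_r)\le\F^\mu(u)+C\int_{N_r\setminus M}|\nabla u|^p\,dx\,.
\]
\end{prop}

\begin{proof}
Let $\hat u$ be given by Lemma~\ref{lm:fill} with $s_i^\pm=m_i^\pm(u)$, and define
\[
u_r:=s_i^-+(s_i^+-s_i^-)\,\ell_i\quad\text{in }P_i\,,\qquad u_r:=\hat u\quad\text{outside }\bigcup_iP_i\,.
\]
The two definitions match on the top and bottom faces of $P_i$, so $u_r\in W^{1,p}(Z_i)$. As $\Omega\setminus K_r$ is the union of the open sets $\Omega\setminus H_r$ and $Z_i$, we have $u_r\in L^{1,p}(\Omega\setminus K_r)$. By \eqref{conductance} and \eqref{test},
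\[
\F_{K_r}(u_r)=\int_{\Omega\setminus H_r}f(\nabla\hat u)\,dx+\sum_ic_i\,|s_i^+-s_i^-|^p
\le\int_{\Omega\setminus H_r}f(\nabla\hat u)\,dx+\sum_iJ_i(u)\,.
\]
By Lemma~\ref{lm:fill}, the last integral is at most $\int_{\Omega\setminus M}f(\nabla u)\,dx+C\int_{N_r\setminus M}|\nabla u|^p\,dx$. By \eqref{pou} and the bounded overlap of the cells, the last sum is at most $\int_M[u]^p\,d\mu+C\int_{N_r\setminus M}|\nabla u|^p\,dx$.
\end{proof}

In the other direction we glue the minimisers of \eqref{cell}. Note that no constant is lost in the second estimate below.

\begin{prop}\label{prop:low}
For every $u\in L^0(\Omega)$ with $\F_{K_r}(u)<\infty$ there is $w\in L^{1,p}(\Omega\setminus\Sigma)$, with $w=u$ outside $N_r$, such that
\[
\int_{\Omega\setminus\Sigma}|\nabla w|^p\,dx\le C\F_{K_r}(u)\,,\qquad
\int_M[w]^p\,d\mu\le\int_{N_r\setminus K_r}f(\nabla u)\,dx\,.
\]
\end{prop}

\begin{proof}
Let $\hat u$ be given by Lemma~\ref{lm:fill} with $s_i^\pm=a_i^\pm(u)$, so that $\int_{\Omega\setminus\Sigma}|\nabla\hat u|^p\,dx\le C\F_{K_r}(u)$. Define
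\[
w_i:=s_i^-+(s_i^+-s_i^-)\,v_i\quad\text{in }V_i\setminus\Sigma\,,\qquad
w:=\hat u+\sum_i\varphi_i\,(w_i-\hat u)\quad\text{in }\Omega\setminus\Sigma\,.
\]
Since $J_i(v_i)=c_i$, Lemma~\ref{lm:channel} gives
\begin{equation}\label{key}
\sum_iJ_i(w_i)=\sum_ic_i\,|s_i^+-s_i^-|^p\le\int_{N_r\setminus K_r}f(\nabla u)\,dx\,.
\end{equation}

We have $m_i^\pm(w_i)=s_i^\pm=m_i^\pm(\hat u)$. Hence \eqref{poinc} on $V_i^\pm$ and \eqref{pou} yield
\[
\int_{V_i\setminus\Sigma}\big|\nabla\big(\varphi_i(w_i-\hat u)\big)\big|^p\,dx
\le C\int_{V_i\setminus\Sigma}|\nabla w_i-\nabla\hat u|^p\,dx
\le CJ_i(w_i)+C\int_{V_i\setminus\Sigma}|\nabla\hat u|^p\,dx\,.
\]
Summing over $i$, and using \eqref{key} and the bounded overlap, we obtain the first estimate.

Since $\sum_i\varphi_i=1$ on $M$, at q.e.\ $x\in M$ the Lebesgue value of $w$ from either side of $\Sigma$ is the convex combination, with weights $\varphi_i(x)$, of the Lebesgue values of the functions $w_i$ from that same side. Therefore $[w]^p\le\sum_i\varphi_i[w_i]^p$ q.e.\ on $M$, and so $\int_M[w]^p\,d\mu\le\sum_iJ_i(w_i)$. The second estimate now follows from \eqref{key}.
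\end{proof}

\subsection{The density theorem}
For $p\le n$, the last assertion of the following theorem is \cite[Theorem~4.9]{DFZ}.

\begin{teo}\label{main}
Let $1<p<\infty$, let $\mu\in\mathcal M_p(\Omega;M)$, and let $r_j\to0^+$. Then the compact sets $K_j:=K_{r_j}$ defined in \eqref{sieve} satisfy \eqref{collapse}, and $\F_{K_j}$ $\Gamma$-converges to $\F^\mu$ in $L^0(\Omega)$. Consequently,
\[
\mathcal L_p(\Omega;M)=\mathcal M_p(\Omega;M)\,.
\]
\end{teo}

\begin{proof}
Condition \eqref{collapse} follows from \eqref{layer}. If $\F^\mu(u)<\infty$, then, since $|N_{r_j}|\to0$, the functions $u_{r_j}$ of Proposition~\ref{prop:up} converge to $u$ in $L^0(\Omega)$ and satisfy $\limsup_j\F_{K_j}(u_{r_j})\le\F^\mu(u)$. This is the $\Gamma$-limsup inequality.

For the $\Gamma$-liminf inequality, let $u_j\to u$ in $L^0(\Omega)$. Passing to a subsequence, we may assume that $\F_{K_j}(u_j)$ is bounded and convergent. For $\rho>0$ the set $A_\rho:=\{x\in\Omega:\dist(x,M)>\rho\}$ is disjoint from $\overline{N_{r_j}}$ when $j$ is large. By Lemma~\ref{lm:lsc}(a), $u\in L^{1,p}(A_\rho)$ and
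\begin{equation}\label{bulk}
\int_{A_\rho}f(\nabla u)\,dx\le\liminf_{j\to\infty}\int_{A_\rho}f(\nabla u_j)\,dx\,.
\end{equation}
The right-hand side is bounded independently of $\rho$, so $u\in L^{1,p}(\Omega\setminus M)$.

Let $w^j$ be the function associated with $u_j$ by Proposition~\ref{prop:low}. Then $w^j\to u$ in $L^0(\Omega)$, and the gradients $\nabla w^j$ are bounded in $L^p(\Omega\setminus\Sigma;\R^n)$. By Lemma~\ref{lm:lsc}(b),
\begin{equation}\label{surface}
\int_M[u]^p\,d\mu\le\liminf_{j\to\infty}\int_M[w^j]^p\,d\mu\le\liminf_{j\to\infty}\int_{N_{r_j}\setminus K_j}f(\nabla u_j)\,dx\,.
\end{equation}
Adding \eqref{bulk} and \eqref{surface}, and letting $\rho\to0^+$, we get $\F^\mu(u)\le\lim_j\F_{K_j}(u_j)$.

Thus $\mathcal M_p(\Omega;M)\subset\mathcal L_p(\Omega;M)$. The opposite inclusion holds by definition.
\end{proof}

\subsection{Convergence of minimisers}\label{sec:min}
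For completeness we deduce the corresponding statement about solutions, by the argument of \cite[Section~3.2]{DFZ}. The sets $K_j$ are those of Theorem~\ref{main}, and so they do not depend on $g$.

\begin{cor}
Let $u_j$ be a minimiser of \eqref{pbj}, extended by zero to $K_j$. Then every subsequence of $(u_j)$ has a further subsequence converging in $L^q(\Omega)$ to a minimiser of \eqref{pblim}, and the minimum values converge. The same holds for the minimisers of $\F_{K_j}+\GG$, where $\GG(u):=\int_\Omega g(x,u)\,dx$.
\end{cor}

\begin{proof}
Let $I_j:=\inf(\F_{K_j}+\GG)$ and $I:=\inf(\F^\mu+\GG)\le\GG(0)$. Truncation does not increase $\F^\mu$, so by \eqref{growth} and dominated convergence the infimum $I$ can be computed on bounded functions. For a bounded $v\in L^{1,p}(\Omega\setminus M)$, the functions $v_{r_j}$ of Proposition~\ref{prop:up} are uniformly bounded and agree with $v$ outside $N_{r_j}$, whence $\GG(v_{r_j})\to\GG(v)$. It follows that $\limsup_jI_j\le I$. In both cases of the statement we have $\F_{K_j}(u_j)+\GG(u_j)\le I_j+\int_{K_j}g(x,0)\,dx$, and the last integral tends to zero. Hence
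\begin{equation}\label{almostmin}
\limsup_{j\to\infty}\big(\F_{K_j}(u_j)+\GG(u_j)\big)\le I\,.
\end{equation}

In particular $(u_j)$ is bounded in $L^q(\Omega)$ and, by Poincar\'e's inequality, it is eventually bounded in $W^{1,p}(B)$ for every ball $B\subset\subset\Omega\setminus M$. So any subsequence has a further subsequence converging a.e.\ to some $u$. Along it, Theorem~\ref{main} and Fatou's lemma give
\[
\F^\mu(u)\le\liminf_{j\to\infty}\F_{K_j}(u_j)\,,\qquad\GG(u)\le\liminf_{j\to\infty}\GG(u_j)\,.
\]
Comparing with \eqref{almostmin}, we see that $u$ minimises \eqref{pblim}, that the minimum values tend to $I$, and that $\GG(u_j)\to\GG(u)$. By Scheff\'e's lemma, $g(\cdot,u_j)\to g(\cdot,u)$ in $L^1(\Omega)$. Then $(|u_j|^q)$ is equi-integrable by \eqref{growth}, and $u_j\to u$ in $L^q(\Omega)$ by Vitali's theorem.
\end{proof}

\end{document}
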